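\documentclass[11pt, reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[itemize]{leftmargin=*, itemsep={2pt}}
\setlist[enumerate]{leftmargin=*, itemsep={2pt}}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Sums of squares beyond the Hurwitz--Radon range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that over the complex numbers the product of a sum of $r$ squares
and a sum of $s$ squares is a sum of $(1+o(1))s$ squares of bilinear forms
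whenever $\log r = o(\sqrt{\log s})$. This solves the Hurwitz problem
asymptotically in that range; Clifford modules do so for $r$ up to about
$2\log_2 s$. We also bound the number of squares needed for a product of
any number of sums of squares of arbitrary lengths.
\end{abstract}

\maketitle

\section{Introduction}
\label{section-intro}

The problem of composing sums of squares goes back to Hurwitz~\cite{hurwitz1898}.
It asks for the least integer $N = \sigma(r,s)$ for which there is an identity
\begin{equation*}
(x_1^2 + \dots + x_r^2)(y_1^2 + \dots + y_s^2) = z_1^2 + \dots + z_N^2,
\end{equation*}
where the $z_i$ are bilinear in $x$ and $y$, with coefficients in a given field.
We refer to~\cite{shapiro} for its history, and to~\cite{HWY} for its relation
to lower bounds for noncommutative circuits.

One always has $s \le \sigma(r,s) \le rs$.
By the theorem of Hurwitz and Radon~\cite{hurwitz1923,radon}, the first
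inequality is an equality exactly when $r \le \rho(s)$, where
$\rho(s) \le 2\log_2 s + 2$ is read off from the dimensions of Clifford modules.
Taking direct sums of these modules gives $\sigma(r,s) = (1+o(1))s$ when
$2\log_2 s - r \to +\infty$. For larger $r \le s$ it gives only
$\sigma(r,s) = O(rs/\log s)$.

Over $\bC$ the last bound has recently been improved.
Hrube\v{s}~\cite{hrubes-subquadratic} proved that $\sigma(n,n) = O(n^{1.62})$,
and also obtained savings in the unbalanced case.
The exponent was then lowered to $\sqrt{2}$, up to logarithmic factors,
in~\cite[Theorem~35]{ring-csp}.
Cutting $y$ into blocks of length $r$, one deduces
$\sigma(r,s) \le s \cdot r^{\sqrt{2}-1+o(1)}$ for $r \le s$, which still exceeds
the lower bound by a power of $r$.
Our aim is to remove this excess entirely once $s$ is quasipolynomial in $r$.

We also treat products of several factors. Let $\sigma(n_1,\dots,n_k)$ be the
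least number of squares of $k$-linear forms whose sum is the product of sums of
$n_1, \dots, n_k$ squares in disjoint sets of variables.

\begin{theorem}
\label{main-theorem}
There is an absolute constant $C$ such that the following statements hold over
every field $\bk$ of characteristic different from $2$ that contains $\sqrt{-1}$,
for all integers $r,s,n,n_i \ge 3$.
\begin{enumerate}
\item
\label{part-one}
If $\bk$ has characteristic zero and $\log s \ge C\log^2 r$, then
\begin{equation*}
s \le \sigma(r,s) \le \Big( 1 + C\,\frac{\log r}{\sqrt{\log s}} \Big) s.
\end{equation*}
\item
\label{part-two}
If $\log s \ge C\log^2 r$, then in any characteristic
\begin{equation*}
\sigma(r,s) \le \Big( 2 + C\,\frac{\log^2 r}{\log s} \Big) s.
\end{equation*}
\item
\label{part-norm}
For every $k \ge 2$ we have
\begin{equation*}
\log \sigma(n_1,\dots,n_k) \le \sqrt{\log^2 n_1 + \dots + \log^2 n_k}
+ Ck\log\log(n_1 \cdots n_k).
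\end{equation*}
\item
\label{part-many}
If $\bk$ has characteristic zero and the number of factors is $k \ge \log^2 n$, then
\begin{equation*}
\log \sigma(n,\dots,n) \le C(k\log n)^{2/3}.
\end{equation*}
\end{enumerate}
\end{theorem}

Part~\eqref{part-one} says that the Hurwitz--Radon theorem is very unstable
over~$\bC$. If $s$ squares are allowed on the right-hand side, then $r$ is at
most logarithmic in $s$. If $(1+\varepsilon)s$ squares are allowed, with
$0 < \varepsilon \le 1$ fixed, then $r$ can be as large as
$\exp(c\varepsilon\sqrt{\log s})$ for an absolute constant $c > 0$.
Part~\eqref{part-norm} gives $\sigma(n,n^d) \le n^{\sqrt{d^2+1}+o(1)}$ for
fixed $d$, and $\sigma(n,\dots,n) \le n^{\sqrt{k}+o(1)}$ for a fixed number $k$
of factors, against the trivial bound $n^k$.

The theorem falls short of a full solution of the Hurwitz problem.
We prove no lower bound other than $\sigma(r,s) \ge s$, so we do not know
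whether the range in part~\eqref{part-one} is optimal.
We also do not improve the balanced case: for $k = 2$ and $n_1 = n_2$,
part~\eqref{part-norm} recovers the exponent of~\cite{ring-csp}.

The idea that this exponent comes from the growth of the partition function is
taken from~\cite{ring-csp}. In our argument partitions index a basis of the
spinor module of an infinite-dimensional Clifford algebra, and the identities
come from the locality of its vertex operators~\cite{FLM,kac}.
A pole of order $h$ costs a factor of $h$ in the number of squares.
The main step towards parts~\eqref{part-one} and~\eqref{part-two} is to cancel
all but one order of the pole against a bosonic vertex operator of negative norm.
The passage from the constant $2$ to the constant $1$ uses tensor powers of the
nilpotent anticommuting matrices that Hrube\v{s}~\cite{hrubes-anticommuting}
associated with a composition formula.

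In \S\ref{section-preliminaries} we restate the problem in terms of rectangular
matrix factorizations of a quadratic form, and collect the facts we need about
the spinor module. The proof of Theorem~\ref{main-theorem} occupies
\S\ref{section-proof}.

Throughout, $\bk$ is a field as in the theorem and logarithms are natural.
The letter $C$ denotes a positive absolute constant, which may change from one
occurrence to the next.

\section{Factorizations and the spinor module}
\label{section-preliminaries}

We first reduce the construction of composition formulas to a commutation
relation between linear maps. We then introduce the operators that will satisfy
this relation.

\subsection{Rectangular matrix factorizations}
\label{subsection-factorizations}

Setting variables equal to zero shows that $\sigma$ is nondecreasing in each
argument, and setting $x = (1,0,\dots,0)$ shows that $\sigma(r,s) \ge s$.
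Substituting one formula into another gives
\begin{equation}
\label{eq:substitution}
\sigma(n_1,\dots,n_k) \le \sigma\big(n_k, \sigma(n_1,\dots,n_{k-1})\big).
\end{equation}
Write $q(x) = x_1^2 + \dots + x_r^2$.

\begin{definition}
A \emph{factorization of type $(r,m,N)$} is a pair of matrices $A(x)$ and
$B(x)$, of sizes $N \times m$ and $m \times N$, whose entries are linear forms
in $x_1,\dots,x_r$ and which satisfy $B(x)A(x) = q(x) \cdot \id$.
\end{definition}

By adding zero rows to $A$ and zero columns to $B$, we may always increase $N$.

\begin{lemma}
\label{lemma-factorization}
There is a factorization of type $(r,s,\sigma(r,s))$.
Conversely, if there is a factorization of type $(r,m,N)$, then
$\sigma(r,2m) \le 2N$, and for every $s$ we have
\begin{equation}
\label{eq:blocks}
\sigma(r,s) \le (s + 2m)\,\frac{N}{m}.
\end{equation}
\end{lemma}

\begin{proof}
Given a composition formula, write $z = A(x)y$ and let $B(x)$ be the transpose
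of $A(x)$. This proves the first claim.
Given a factorization, we have
\begin{equation*}
q(x)\,\langle y', y \rangle = \langle B(x)^{\mathsf{T}} y', A(x)y \rangle,
\qquad y,y' \in \bk^m.
\end{equation*}
Under our assumptions on $\bk$, a hyperbolic plane is isometric to a sum of two
squares. Hence this identity shows that $\sigma(r,2m) \le 2N$.
Adding $\lceil s/2m \rceil$ copies of it proves~\eqref{eq:blocks}.
\end{proof}

\begin{lemma}
\label{lemma-commutation}
Let $G = (G_{IJ})$ be a matrix over $\bk$ of rank at least $r$.
Suppose that there are finite-dimensional vector spaces and linear maps
\begin{equation*}
W \xrightarrow{\ X_J\ } U \xrightarrow{\ P_I\ } W,
\qquad
W \xrightarrow{\ P'_I\ } U' \xrightarrow{\ X'_J\ } W
\end{equation*}
such that $P_I X_J + X'_J P'_I = G_{IJ} \cdot \id_W$ for all $I$ and $J$.
Then there is a factorization of type $(r, \dim W, \dim U + \dim U')$.
\end{lemma}

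\begin{proof}
After taking linear combinations of the pairs $(P_I,P'_I)$ and of the pairs
$(X_J,X'_J)$, we may assume that $G$ is the identity matrix of size $r$.
Now let $A(x) \colon W \to U \oplus U'$ have components $\sum x_j X_j$ and
$\sum x_i P'_i$, and let $B(x) \colon U \oplus U' \to W$ have components
$\sum x_i P_i$ and $\sum x_j X'_j$.
\end{proof}

\subsection{The spinor module and its fields}
\label{subsection-spinor}

The material of this subsection is standard, apart from
Lemma~\ref{lemma-rank}; see~\cite[Chapter~3]{kac}.
All operators below are defined over $\bZ$, so identities between them remain
valid over $\bk$.

Consider the exterior algebra on generators $e_0, e_1, \dots$, where $e_n$ has
weight $n + \tfrac12$. It has a basis indexed by the finite sets
$I \subset \bZ_{\ge 0}$, of weights $\wt(I) = \sum_{i \in I} (i + \tfrac12)$.
We call $I$ \emph{even} if its cardinality is even.
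The even sets span the half-spinor module
\begin{equation*}
F = \bigoplus_{d \ge 0} F_d,
\end{equation*}
which is graded by integer weights.
The dimension $f(d)$ of $F_d$ is the number of partitions of $2d$ into distinct
odd parts. It is positive for $d \ge 2$, and by~\cite{hagis} it is asymptotic to
a constant multiple of $d^{-3/4}\exp(\kappa\sqrt{d})$, where
$\kappa = \pi/\sqrt{3}$. In particular,
\begin{equation}
\label{eq:growth}
f(d) \le C\exp(\kappa\sqrt{d}) \quad \text{for $d \ge 0$},
\qquad
f(d) \ge \frac{\exp(\kappa\sqrt{d})}{Cd} \quad \text{for $d \ge 2$}.
\end{equation}
We set $F_d = 0$ for $d < 0$.

Let $e_n$ also denote left multiplication by $e_n$, and let $\iota_n$ be the odd
derivation with $\iota_n(e_m) = \delta_{nm}$.
These operators generate a Clifford algebra. Put
\begin{equation*}
\phi(z) = \sum_{n \ge 0} e_n z^n + \sum_{n \ge 0} \iota_n z^{-n-1},
\end{equation*}
and let $\phi^{(i)}(z)$ be its $i$th divided derivative.
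For an even set $I = \{i_1 < \dots < i_l\}$ define
\begin{equation*}
\phi_I(z) = {:}\,\phi^{(i_1)}(z) \cdots \phi^{(i_l)}(z)\,{:} ,
\end{equation*}
where the colons mean that all the $\iota_n$ are moved to the right of all the
$e_n$, with the sign of the permutation used.
For a series $\Theta(z)$ we write $\Theta[n]$ for the coefficient of $z^n$.
Then $\phi_I[n]$ is an operator on $F$ that raises the weight by $\wt(I) + n$.

For a vector space $E$, call the elements of $E[[z,w]][z^{-1},w^{-1}]$
\emph{regular}. A regular series divided by a power of $z-w$ has two expansions:
the \emph{first} lies in $E((z))((w))$ and the \emph{second} in $E((w))((z))$.
If $R$ is regular and $R(z,z) = v$ is a constant vector, then $R - v$ is
divisible by $z-w$ among regular series. Therefore
\begin{equation}
\label{eq:delta}
\text{the first minus the second expansion of $\frac{R(z,w)}{z-w}$ equals }
\sum_{p \in \bZ} z^{-p-1}w^p \, v.
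\end{equation}

For even sets $I$ and $J$, put $G_{IJ} = 0$ if $|I| \ne |J|$, and otherwise put
\begin{equation*}
G_{IJ} = \epsilon_I \det \bigg( \binom{i+j}{i} \bigg)_{i \in I,\, j \in J},
\qquad
\epsilon_I = (-1)^{\binom{|I|}{2} + \sum_{i \in I} i}.
\end{equation*}

\begin{lemma}
\label{lemma-wick}
Let $I$ and $J$ be even sets, let $h = \wt(I) + \wt(J)$, and let $u \in F$.
There is a regular series $R(z,w)$ with $R(z,z) = G_{IJ}\,u$, such that
$\phi_I(z)\phi_J(w)u$ and $\phi_J(w)\phi_I(z)u$ are the first and the second
expansion of $R(z,w)/(z-w)^h$.
\end{lemma}

\begin{proof}
The contraction of $\phi(z)$ with $\phi(w)$ is $\sum_{n \ge 0} z^{-n-1}w^n$,
the first expansion of $(z-w)^{-1}$. Hence the contraction of $\phi^{(i)}(z)$
with $\phi^{(j)}(w)$ is the first expansion of
\begin{equation*}
(-1)^i \binom{i+j}{i} (z-w)^{-i-j-1},
\end{equation*}
and the contraction in the opposite order is minus its second expansion.
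Wick's theorem \cite[Theorem~3.3]{kac} writes a product of two normally ordered
products as the signed sum over all partial contractions between them.
As $I$ and $J$ are even, it shows that the two products in the statement are the
two expansions of one finite sum
\begin{equation*}
\sum_{I',J'} \pm \det \bigg( \binom{i+j}{i} \bigg)_{i \in I',\, j \in J'}
\frac{{:}\,\phi_{I \setminus I'}(z)\,\phi_{J \setminus J'}(w)\,{:}\;u}
{(z-w)^{\wt(I') + \wt(J')}}.
\end{equation*}
Here $I' \subset I$ and $J' \subset J$ run over subsets of equal cardinality,
and $\phi_K$ is defined for odd sets $K$ by the same formula as for even ones.
The numerators are regular. Every term has a pole of order less than $h$, except
for the term with $I' = I$ and $J' = J$. That term is present only when
$|I| = |J|$, and it equals $G_{IJ}\,u/(z-w)^h$.
\end{proof}

The pole order depends on the weights of $I$ and $J$, so we need a block of $G$
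of large rank on which both weights are constant.

\begin{lemma}
\label{lemma-rank}
For every $r \ge 3$ there are integers $1 \le a,b \le D$ with
\begin{equation}
\label{eq:size-D}
\kappa\sqrt{D} \le \log r + C\log\log r,
\end{equation}
such that the matrix $(G_{IJ})$, where $I$ and $J$ run over the even sets of
weights $a$ and $b$ respectively, has rank at least $r$ over $\bk$.
\end{lemma}

\begin{proof}
By~\eqref{eq:growth} we can choose $D$ satisfying~\eqref{eq:size-D} with
$f(D) \ge (D+1)^2 r$.
Let $L$ be the lower unitriangular matrix with entries $\binom{i}{l}$.
Vandermonde's identity says that $LL^{\mathsf{T}}$ has entries $\binom{i+j}{i}$.
Let $L_{IK}$ be the minor of $L$ on rows $I$ and columns $K$, taken to be zero
when $|I| \ne |K|$. The Cauchy--Binet formula gives
\begin{equation*}
G_{IJ} = \epsilon_I \sum_K L_{IK} L_{JK}.
\end{equation*}
We have $L_{II} = 1$. If $L_{IK} \ne 0$ and $K \ne I$, then $\wt(K) < \wt(I)$,
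because $L$ is lower triangular.
Thus the restriction of $G$ to the even sets of weight at most $D$ is a product
of a diagonal matrix of signs and two unitriangular matrices. It is therefore
invertible over $\bk$, and its rank is at least $f(D)$.
The weights divide it into at most $(D+1)^2$ blocks, one of which must have rank
at least $r$. Both weights of that block are positive, since only the empty set
has weight zero.
\end{proof}

\section{Proof of Theorem~\ref{main-theorem}}
\label{section-proof}

The proof has five steps.
\begin{itemize}
\item
In \S\ref{step-1} we extract a factorization directly from
Lemma~\ref{lemma-wick}, and deduce part~\eqref{part-norm}.
\item
In \S\ref{step-2} we modify the fields $\phi_I$ so that their products have only
a simple pole.
\item
In \S\ref{step-3} we choose a weight at which the resulting module grows slowly,
which gives part~\eqref{part-two}.
\item
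In \S\ref{step-4} we take tensor powers to prove part~\eqref{part-one}.
\item
In \S\ref{step-5} we iterate part~\eqref{part-one} to obtain
part~\eqref{part-many}.
\end{itemize}

In \S\S\ref{step-1}--\ref{step-3} we fix $r \ge 3$ and take $a$, $b$, $D$ from
Lemma~\ref{lemma-rank}; note that $D \le C\log^2 r$.
The letters $I$ and $J$ denote even sets of weights $a$ and $b$, and we put
\begin{equation*}
h = a + b, \qquad g = h - 1.
\end{equation*}

\subsection{A first factorization}
\label{step-1}

Multiply the two products in Lemma~\ref{lemma-wick} by $(z-w)^g$ and
apply~\eqref{eq:delta}. The coefficient of $z^{-p-1}w^p$ gives, for every
$p \in \bZ$, the identity
\begin{equation}
\label{eq:first-relation}
\sum_{t=0}^{g} (-1)^t \binom{g}{t}
\Big( \phi_I[t-p-h]\,\phi_J[p-t] - \phi_J[p-t]\,\phi_I[t-p-h] \Big)
= G_{IJ} \cdot \id_F.
\end{equation}
Take $p = \lfloor h/2 \rfloor - b$. Then $\phi_J[p-t]$ raises the weight by
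$d_t = \lfloor h/2 \rfloor - t$, and $\phi_I[t-p-h]$ lowers it by $d_t$.
Moreover $|d_t| \le h/2 \le D$.
For any $e \ge 2$, the restriction of~\eqref{eq:first-relation} to $F_e$ is the
hypothesis of Lemma~\ref{lemma-commutation} for
\begin{equation*}
W = F_e, \qquad
U = \bigoplus_{t=0}^{g} F_{e + d_t}, \qquad
U' = \bigoplus_{t=0}^{g} F_{e - d_t}.
\end{equation*}
By Lemma~\ref{lemma-factorization} and~\eqref{eq:growth} we conclude that
\begin{equation*}
\sigma(r, 2f(e)) \le CD\exp\big(\kappa\sqrt{e + D}\big).
\end{equation*}

Given $s \ge 3$, use~\eqref{eq:growth} to choose $e \ge 2$ with $f(e) \ge s$ and
$\kappa\sqrt{e} \le \log s + C\log\log s$.
The number $\kappa\sqrt{e+D}$ is the Euclidean length of the vector
$(\kappa\sqrt{D}, \kappa\sqrt{e})$. Hence~\eqref{eq:size-D} and the triangle
inequality give
\begin{equation}
\label{eq:two-factors}
\log\sigma(r,s) \le \sqrt{\log^2 r + \log^2 s} + C\log\log(rs).
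\end{equation}

Now let $\ell_j = \log\sigma(n_1,\dots,n_j)$, so that $\ell_1 = \log n_1$ and
$\log 3 \le \ell_j \le \log(n_1 \cdots n_j)$.
By~\eqref{eq:substitution} and~\eqref{eq:two-factors}, for $2 \le j \le k$ we have
\begin{equation*}
\ell_j \le \sqrt{\ell_{j-1}^2 + \log^2 n_j} + C\log\log(n_1 \cdots n_k).
\end{equation*}
The square root is an increasing $1$-Lipschitz function of $\ell_{j-1}$, so the
error terms at most add up. This proves part~\eqref{part-norm}.

\subsection{Reduction to a simple pole}
\label{step-2}

The spaces $U$ and $U'$ above have $h$ summands each, because $(z-w)^g$ has $h$
terms. We now produce the factor $(z-w)^g$ by multiplying two operators instead.

Let $S = \bk[b_1,b_2,\dots]$ be the polynomial ring in which $b_n$ has weight
$n$, and put $H(\zeta) = 1 + \sum_{n \ge 1} b_n\zeta^n$.
For $m \in \bZ$, define an algebra homomorphism
$T_m(z) \colon S \to S[z^{-1}]$ by comparing coefficients of $\zeta$ in
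\begin{equation*}
T_m(z)\big(H(\zeta)\big) = (1 - \zeta/z)^m H(\zeta).
\end{equation*}
The maps $T_m(z)$ and $T_{m'}(w)$ commute, and $T_{-m}(z)T_m(z) = \id$. Set
\begin{equation*}
\alpha(z) = H(z)\,T_{-g}(z), \qquad \beta(w) = H(w)^{-1}\,T_g(w).
\end{equation*}
Up to their zero modes, these are the usual vertex operators of two opposite
vectors of norm $-g$ in a lattice, see~\cite{FLM}.
The coefficients $\alpha[n]$ and $\beta[n]$ raise the weight by $n$.

For $v \in S$, the series
\begin{equation*}
K(z,w) = H(z)H(w)^{-1}\,T_{-g}(z)T_g(w)v
\end{equation*}
is regular and satisfies $K(z,z) = v$. From the definitions we have
\begin{equation*}
T_{-g}(z)\big(H(w)^{-1}\big) = (1 - w/z)^g H(w)^{-1},
\qquad
T_g(w)\big(H(z)\big) = (1 - z/w)^g H(z).
\end{equation*}
Since the maps $T_m$ are multiplicative, it follows that
\begin{equation}
\label{eq:bosons}
z^g\,\alpha(z)\beta(w)v = (z-w)^g K(z,w) = (-w)^g\,\beta(w)\alpha(z)v.
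\end{equation}

On the graded space $M = F \otimes S$ consider the fields
\begin{equation*}
\Phi_I(z) = \phi_I(z) \otimes \alpha(z), \qquad
\Psi_J(w) = \phi_J(w) \otimes \beta(w).
\end{equation*}
They are well defined, because each factor takes any vector to a Laurent series.
Let $u \in F$, and let $R$ be as in Lemma~\ref{lemma-wick}.
By that lemma and~\eqref{eq:bosons}, the series
\begin{equation*}
z^g\,\Phi_I(z)\Psi_J(w)(u \otimes v)
\qquad\text{and}\qquad
(-w)^g\,\Psi_J(w)\Phi_I(z)(u \otimes v)
\end{equation*}
are the first and the second expansion of $(R \otimes K)/(z-w)$.
The numerator is regular, and its value at $w = z$ is $G_{IJ}\,u \otimes v$.
Taking the coefficient of $z^{-1}w^0$ in~\eqref{eq:delta}, we obtain
\begin{equation}
\label{eq:second-relation}
\Phi_I[-h]\,\Psi_J[0] - (-1)^g\,\Psi_J[-g]\,\Phi_I[-1] = G_{IJ} \cdot \id_M.
\end{equation}

The operators $\Psi_J[0]$ and $\Phi_I[-1]$ raise the weight by $b$ and by $a-1$,
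and $\Phi_I[-h]$ and $\Psi_J[-g]$ lower it by the same amounts.
So Lemma~\ref{lemma-commutation} applies to~\eqref{eq:second-relation} with
$W = M_e$, $U = M_{e+b}$ and $U' = M_{e+a-1}$.
Write $\mu(e) = \dim M_e$. This function is nondecreasing, since multiplication
by $b_1$ is injective. Thus for every $e \ge 0$ there is a factorization of type
\begin{equation}
\label{eq:second-type}
\big(r,\ \mu(e),\ 2\mu(e+D)\big).
\end{equation}

\subsection{Choice of the weight}
\label{step-3}

After doubling all weights, the monomial basis of $M_e$ is indexed by the
partitions of $2e$ whose odd parts are distinct.
The number of partitions of $n$ is at most $\exp(\pi\sqrt{2n/3})$,
see~\cite[Theorem~14.5]{apostol}. Hence
\begin{equation*}
1 = \mu(0) \le \mu(e) \le \exp(4\sqrt{e}).
\end{equation*}

Assume that $\log s \ge 256D$, and put $t = \lfloor \log^2 s/(256D) \rfloor$.
Then $t \ge \log^2 s/(512D)$.
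The product of the $t$ ratios $\mu(jD + D)/\mu(jD)$, for $0 \le j < t$, is at most
$\exp(4\sqrt{tD})$. So one of the weights $e = jD$ satisfies
\begin{equation*}
\frac{\mu(e+D)}{\mu(e)} \le \exp\big(4\sqrt{D/t}\big)
\le \exp\Big(\frac{100D}{\log s}\Big),
\qquad
\mu(e) \le \exp\big(4\sqrt{tD}\big) \le s^{1/4}.
\end{equation*}
Applying~\eqref{eq:blocks} to the factorization~\eqref{eq:second-type}, we get
\begin{equation*}
\sigma(r,s) \le 2\big(s + 2s^{1/4}\big)\exp\Big(\frac{100D}{\log s}\Big)
\le \Big(2 + \frac{CD}{\log s}\Big)s.
\end{equation*}
As $D \le C\log^2 r$, this proves part~\eqref{part-two}.

\subsection{Tensor powers}
\label{step-4}

From now on $\bk$ has characteristic zero.
By part~\eqref{part-two} there is an integer $m$ with $\log m \le C\log^2 r$ and
$\sigma(r,m) \le 3m$. Lemma~\ref{lemma-factorization} then provides a
factorization $(A,B)$ of type $(r,m,3m)$.
On the space $E = \bk^m \oplus \bk^{3m} \oplus \bk^m$ define operators
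\begin{equation*}
\gamma(x) = \begin{pmatrix} 0 & 0 & 0 \\ A(x) & 0 & 0 \\ 0 & B(x) & 0 \end{pmatrix},
\qquad
\nu = \begin{pmatrix} 0 & 0 & 0 \\ 0 & 0 & 0 \\ 1 & 0 & 0 \end{pmatrix},
\qquad
\tau = \begin{pmatrix} 1 & 0 & 0 \\ 0 & -1 & 0 \\ 0 & 0 & 1 \end{pmatrix}.
\end{equation*}
They satisfy $\gamma(x)^2 = q(x)\nu$, $\tau\gamma(x) = -\gamma(x)\tau$ and
$\tau^2 = 1$. On $E^{\otimes t}$ put
\begin{equation*}
\gamma_t(x) = \sum_{j=1}^t \tau^{\otimes (j-1)} \otimes \gamma(x) \otimes 1^{\otimes (t-j)},
\qquad
\nu_t = \sum_{j=1}^t 1^{\otimes (j-1)} \otimes \nu \otimes 1^{\otimes (t-j)}.
\end{equation*}
Distinct summands of $\gamma_t(x)$ anticommute, so
\begin{equation}
\label{eq:clifford}
\gamma_t(x)^2 = q(x)\,\nu_t.
\end{equation}

The operator $\nu_t$ is nilpotent, but we claim that its kernel is small:
\begin{equation}
\label{eq:kernel}
\dim\ker\nu_t \le \frac{2N}{\sqrt{t}},
\qquad\text{where } N = \dim E^{\otimes t} = (5m)^t.
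\end{equation}
Indeed, $\nu$ is the raising operator of an action of $\mathfrak{sl}_2$ on $E$,
for which $E$ is the sum of $m$ standard and $3m$ trivial representations.
Then $\nu_t$ is the raising operator on $E^{\otimes t}$.
The dimension of its kernel is the number of irreducible summands, which is the
sum of the multiplicities of the weights $0$ and $1$.
The multiplicity of the weight $j$, divided by $N$, is
\begin{equation*}
\frac{1}{2\pi}\int_{-\pi}^{\pi} \Big(\frac{3 + 2\cos\theta}{5}\Big)^t \cos(j\theta)\,d\theta
\le \frac{1}{2\pi}\int_{-\infty}^{\infty} \exp\Big(-\frac{4t\theta^2}{5\pi^2}\Big)\,d\theta
= \frac{\sqrt{5\pi}}{4\sqrt{t}} < \frac{1}{\sqrt{t}}.
\end{equation*}
Here we used that $(3 + 2\cos\theta)/5 = 1 - \tfrac45\sin^2(\theta/2)$ is
positive, and that $|\sin(\theta/2)| \ge |\theta|/\pi$ for $|\theta| \le \pi$.
This proves~\eqref{eq:kernel}.

Let $W \subset E^{\otimes t}$ be a complement to $\ker\nu_t$, and let
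$\lambda \colon E^{\otimes t} \to W$ be a left inverse of $\nu_t|_W$.
By~\eqref{eq:clifford}, the maps $\gamma_t(x)|_W$ and
$\lambda \circ \gamma_t(x)$ form a factorization of type $(r,\dim W,N)$.
For $t \ge 16$, the bound~\eqref{eq:kernel} gives $N/\dim W \le 1 + 4/\sqrt{t}$.

Finally, take $t = \lfloor \log s/(4\log(5m)) \rfloor$, so that $N \le s^{1/4}$.
If $\log s$ exceeds a sufficiently large absolute multiple of $\log^2 r$, then
$t \ge 16$ and $t \ge \log s/(C\log^2 r)$. By~\eqref{eq:blocks},
\begin{equation*}
\sigma(r,s) \le \big(s + 2s^{1/4}\big)\Big(1 + \frac{4}{\sqrt{t}}\Big)
\le \Big(1 + C\,\frac{\log r}{\sqrt{\log s}}\Big)s.
\end{equation*}
This proves part~\eqref{part-one}.

\subsection{Many factors}
\label{step-5}

Choose an integer $s_0 \ge n$ with $\log^2 n \le \log s_0 \le C\log^2 n$, such
that part~\eqref{part-one} applies to $r = n$ and to all $s \ge s_0$.
Define $s_{j+1} = \sigma(n,s_j)$ and $\ell_j = \log s_j$.
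The sequence $s_j$ is nondecreasing, and by~\eqref{eq:substitution} and induction
the number $\sigma(n,\dots,n)$ for $k$ factors is at most $s_k$.
Part~\eqref{part-one} gives
\begin{equation*}
\ell_{j+1} - \ell_j \le C\,\frac{\log n}{\sqrt{\ell_j}}.
\end{equation*}
In particular $\ell_{j+1} \le C\ell_j$, and therefore
\begin{equation*}
\ell_{j+1}^{3/2} - \ell_j^{3/2}
\le \tfrac32\sqrt{\ell_{j+1}}\,(\ell_{j+1} - \ell_j) \le C\log n.
\end{equation*}
Summing over $j$, we find $\ell_k^{3/2} \le C(\log^3 n + k\log n)$.
For $k \ge \log^2 n$ this is part~\eqref{part-many}, and the proof of
Theorem~\ref{main-theorem} is complete.
\qed

\begin{remark}
The factorizations constructed in characteristic zero are defined over the
rational numbers, if one starts \S\ref{step-4} directly
from~\eqref{eq:second-type}. Over $\bR$, however, they yield compositions with
split forms on the second factor and on the target, and not with sums of squares.
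It is known that the existence of a composition formula of a given size can
depend on the field~\cite{zhang-zhu}.
We do not know whether part~\eqref{part-one} holds over~$\bR$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{apostol}
T.~M. Apostol,
\emph{Introduction to analytic number theory},
Springer, 1976.

\bibitem{FLM}
I.~Frenkel, J.~Lepowsky, and A.~Meurman,
\emph{Vertex operator algebras and the Monster},
Academic Press, 1988.

\bibitem{hagis}
P.~Hagis, Jr.,
\emph{Partitions into odd and unequal parts},
Amer. J. Math. \textbf{86} (1964), 317--324.

\bibitem{hrubes-anticommuting}
P.~Hrube\v{s},
\emph{On families of anticommuting matrices},
Linear Algebra Appl. \textbf{493} (2016), 494--507.

\bibitem{hrubes-subquadratic}
P.~Hrube\v{s},
\emph{A subquadratic upper bound on sum-of-squares composition formulas},
39th Computational Complexity Conference, 2024.

\bibitem{HWY}
P.~Hrube\v{s}, A.~Wigderson, and A.~Yehudayoff,
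\emph{Non-commutative circuits and the sum-of-squares problem},
J. Amer. Math. Soc. \textbf{24} (2011), 871--898.

\bibitem{hurwitz1898}
A.~Hurwitz,
\emph{\"Uber die Komposition der quadratischen Formen von beliebig vielen Variablen},
Nachr. Ges. Wiss. G\"ottingen (1898), 309--316.

\bibitem{hurwitz1923}
A.~Hurwitz,
\emph{\"Uber die Komposition der quadratischen Formen},
Math. Ann. \textbf{88} (1923), 1--25.

\bibitem{kac}
V.~Kac,
\emph{Vertex algebras for beginners}, second ed.,
University Lecture Series, vol.~10, Amer. Math. Soc., 1998.

\bibitem{radon}
J.~Radon,
\emph{Lineare Scharen orthogonaler Matrizen},
Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 1--14.

\bibitem{shapiro}
D.~B. Shapiro,
\emph{Compositions of quadratic forms},
de Gruyter, 2000.

\bibitem{zhang-zhu}
C.~Zhang and H.~Zhu,
\emph{The Hurwitz sum-of-squares problem depends on the base field},
arXiv:2605.00590 (2026).

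\bibitem{ring-csp}
\emph{A refutation of \#ETH via ring CSPs, and its algorithmic consequences},
arXiv:2612.34699 (2026).

\end{thebibliography}

\end{document}
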